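\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\rz}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}

\title{Coherence of Riemann--Zariski cohomology in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

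\begin{document}

\begin{abstract}
In 1978, Lipman bounded the length of $H^1(Y,\cO_Y)$ as $Y$ runs through the normal modifications of a normal surface singularity. In higher dimension, the corresponding assertion is that the structure sheaf of the Riemann--Zariski space of a variety has coherent higher direct images. In positive characteristic this is open from dimension four on. We prove it, with no restriction on the characteristic, for every blow-up of a regular fourfold and for every fourfold which is retract rational or stably birational to a regular proper variety. We also prove it in degree one for all varieties. For an arbitrary fourfold, we show that any obstruction must come from rank one valuations which are not inertially generated. The general case remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic way to measure the singularities of a variety $X$ in characteristic zero is to choose a resolution $f\colon Y\to X$ and form the sheaves $R^if_*\cO_Y$. They are coherent, and by Hironaka's work \cite{Hir} they do not depend on $f$. In positive characteristic, Chatzistamatiou and R\"ulling \cite{CR11,CR15} proved the corresponding independence, but resolutions are not known to exist in general beyond dimension three. One can dispense with the choice of $f$ by passing to the limit over all blow-ups of $X$. The sheaves obtained in this way always exist and are canonical. The difficulty is to show that they are finitely generated.

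For surfaces, this finiteness is the first step in Lipman's proof of desingularization \cite{Lip}, where it provides the reduction to pseudo-rational singularities. For threefolds it follows from the resolution and principalization theorems of Cossart and Piltant \cite{CP08,CP19}. Our aim is to prove it for fourfolds for which no resolution is available.

We fix a field $k$ of characteristic $p>0$. A \emph{variety} is an integral separated $k$-scheme of finite type, and a \emph{fourfold} is a variety of dimension four. A \emph{model} of a finitely generated extension $F/k$ is a variety with function field $F$. A \emph{resolution} is a proper birational morphism from a regular variety. The problem is to decide whether the following is true.

\medskip
\noindent\textbf{Statement 1:} \emph{Let $X$ be a variety, and let $f\colon Y\to X$ run through the blow-ups of $X$ along non-zero coherent ideals. For every $i\geq 0$, the sheaf
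\[
\cR^i_X:=\varinjlim_Y R^if_*\cO_Y
\]
is coherent.}
\medskip

We call $X$ \emph{RZ-coherent} if it satisfies Statement 1. We do not prove that every variety, or even every fourfold, is RZ-coherent. We settle the question for the classes of fourfolds in Theorem \ref{fourfolds}, and Theorem \ref{valuative} describes what is left in dimension four.

\subsection{Riemann--Zariski spaces}

The inverse limit of the blow-ups of $X$ is the Riemann--Zariski space $\rz{X}$. Its points are the valuation rings of the function field $F$ which have a centre on $X$. If $\pi_X\colon\rz{X}\to X$ is the centre map, then $\cR^i_X=R^i\pi_{X*}\cO$. When $X$ is proper, the space depends only on $F$. We then denote it by $\rz{F/k}$ and put
\[
H^i(F/k):=H^i(\rz{F/k},\cO).
\]
Statement 1 implies that these $k$-vector spaces are finite dimensional. It would thus attach Hodge numbers $h^{0,i}$ to every function field.

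\subsection{Coherence holds generically}

In \S\ref{sec:generic}, we prove the following result, which holds in every dimension.

\begin{thm}\label{generic}
Let $X$ be a variety.
\begin{enumerate}
\item The sheaves $\cR^0_X$ and $\cR^1_X$ are coherent.
\item There is a closed subset $\Sigma\subset X$ of codimension at least four such that $X\smallsetminus\Sigma$ is RZ-coherent.
\end{enumerate}
\end{thm}

\subsection{When the variety is a fourfold}

Our main result shows that in dimension four, Statement 1 is a birational property. It passes from a variety to all of its blow-ups, however singular they are. We use the following condition on a finitely generated extension $F/k$.

\medskip
\noindent$(\mathbf{R})$ \emph{There is a finitely generated extension $F'/F$ such that $F'/k$ has a regular proper model, together with a valuation ring of $F'$ which contains $F$ and whose residue field is finite over $F$ of degree prime to $p$.}
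\medskip

For instance, $(\mathbf{R})$ holds if $F$ itself has a regular proper model.

\begin{thm}\label{fourfolds}
Let $X$ be a fourfold with function field $F$. Then $X$ is RZ-coherent in each of the following cases.
\begin{enumerate}
\item There is a birational morphism from $X$ to a regular variety or, more generally, to an RZ-coherent variety.
\item The spaces $H^i(F/k)$ are finite dimensional.
\item The field $F$ satisfies $(\mathbf{R})$.
\end{enumerate}
\end{thm}

Case (1) includes all integral hypersurfaces
\[
x_5\,g(x_1,\dots,x_4)=h(x_1,\dots,x_4),\qquad g\neq 0.
\]
A resolution of such a hypersurface would be a regular model on which the ideal $(g,h)$ becomes principal, and principalization in four variables is an open problem in characteristic $p$.

\begin{cor}\label{examples}
Every fourfold which is retract rational, or stably birational to a regular proper variety, is RZ-coherent. If $k$ is algebraically closed and $G\subset \mathrm{PGL}_5(k)$ is any finite subgroup, then every fourfold birational to $\PP^4/G$ is RZ-coherent.
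\end{cor}

\subsubsection{Sketch of the proof of Theorem \ref{fourfolds}}

We first need to know that $\cR^i_X=0$ for $i>0$ when $X$ is regular. By \'etale localization this reduces to affine space, which we fibre into lines. The fibres of the induced map of Riemann--Zariski spaces are lines over valuation rings, and their cohomology is computed by a degree argument in Lemma \ref{line}.

Next let $X$ be a fourfold. By Cossart--Piltant, every non-closed point of $X$ has a neighbourhood which admits a resolution. Hence each $\cR^i_X$ is an extension of a sheaf $\cT^i$ with finite support by a coherent sheaf. We have no local control over $\cT^i$. However, $\cT^i$ has no higher cohomology, so only a finite dimensional part of it can be cancelled in the Leray spectral sequence of a proper morphism $X\to S$. It is therefore enough to find one such morphism for which the abutment is coherent. We take for $S$ either the given variety below $X$ or $\Spec k$.

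\subsubsection{The obstruction for a general fourfold}

A valuation ring $W\in\rz{F/k}$ is \emph{inertially generated} if there is a transcendence basis $T$ of $F/k$ such that $W$ is a localization of an \'etale algebra over $W\cap k(T)$. This holds whenever $W$ has a smooth centre on some model \cite[Theorem 1.6]{KK}. Kuhlmann has asked whether, conversely, inertial generation implies local uniformization \cite{Kuh}. In dimension four we show that it implies the cohomological consequence of local uniformization.

\begin{thm}\label{valuative}
Let $F/k$ be finitely generated of transcendence degree four. There is a closed subset $B\subset\rz{F/k}$ with the following properties.
\begin{enumerate}
\item On every model $X$ of $F$, the centres of the members of $B$ form a finite set of closed points. This set is empty if and only if $X$ is RZ-coherent.
\item No member of $B$ is inertially generated, and no member of $B$ has a regular centre on any model.
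\item Every member of $B$ has rank one, and its residue field is algebraic over $k$.
\end{enumerate}
\end{thm}

In particular, Statement 1 holds for all models of $F$ as soon as the rank one valuations of $F/k$ with algebraic residue field are inertially generated. We do not know whether $B$ is always empty.

\subsection{Isolated singularities}

In higher dimension, the same method applies to varieties with isolated singularities whose function field satisfies $(\mathbf{R})$. In some cases it computes the sheaves $\cR^i_X$ from the ordinary coherent cohomology of $X$. This is the subject of \S\ref{sec:isolated}.

\subsection{Related work}

The strategy of confining a possible failure of finiteness to finitely many points, and then excluding it by a global argument, is due to Deligne \cite{Del}, who used it for constructible \'etale sheaves.

Bartenwerfer \cite{Bar} and van der Put \cite{vdP} proved that the sheaf of functions of norm strictly less than one is acyclic on a non-Archimedean polydisc. Our treatment of regular varieties follows van der Put's reduction to relative dimension one. We include it as a tool, since we cannot point to a published proof of the statement we need. Its central step is a version over valuation rings of Raynaud's theorem on the cohomological flatness of normal models of curves with a section \cite{Ray}. Lemma \ref{composite} is the rank reduction argument of Novacoski and Spivakovsky \cite{NS}.

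Merici, R\"ulling and Saito \cite{MRS} have extended the cohomology of the structure sheaf, together with an integral structure, from smooth proper varieties over a non-Archimedean field to smooth open ones. In positive characteristic their theorem needs smooth compactifications and is limited to dimension at most three. Finally, Perry and Schreieder have recently reported on resolution of singularities in large characteristic \cite{PS}. By Corollary \ref{resolvable}, Statement 1 holds for any variety which has a resolution. Our results do not use their work, and they hold for all $p$.

\section{Riemann--Zariski spaces}\label{sec:RZ}

In this section we collect the standard facts that we need. They can be found in \cite[Chapter VI, \S17]{ZS} and \cite[Chapter II, Appendix E]{FK}.

\subsection{The space $\rz{X}$}

Let $X$ be an integral, quasi-compact and separated scheme with function field $F$. We do not assume that $X$ is Noetherian. By a \emph{blow-up} of $X$ we mean the blow-up of a non-zero quasi-coherent ideal of finite type. The blow-ups of $X$ form a cofiltered system, and a composite of blow-ups is a blow-up.

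\begin{defi}
The set $\rz{X}$ consists of the valuation rings with fraction field $F$ which dominate a local ring of $X$. If $A$ is a domain, we write $\rz{A}$ for $\rz{\Spec A}$. A basis for the topology of $\rz{X}$ is given by the sets $\rz{A[h_1,\dots,h_r]}$, where $\Spec A\subset X$ is open and $h_j\in F$. The structure sheaf is given on non-empty open sets by $\cO(\mathfrak U)=\bigcap_{W\in\mathfrak U}W$.
\end{defi}

The space $\rz{X}$ is irreducible and spectral, and the stalk of $\cO$ at $W$ is $W$. As a locally ringed space, $\rz{X}$ is the inverse limit of the blow-ups of $X$. The centre map $\pi_X$ is surjective. A dominant morphism $X'\to X$ induces a spectral map $\rho\colon\rz{X'}\to\rz{X}$, given by $W\mapsto W\cap F$. It is an isomorphism if $X'\to X$ is proper and birational.

\subsection{Cohomology}

Cohomology commutes with cofiltered limits of spectral spaces along spectral maps \cite[Tag 0A37]{Stacks}. It follows that
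\[
\cR^i_X:=R^i\pi_{X*}\cO=\varinjlim_Y R^if_*\cO_Y ,
\]
so $\cR^i_X$ is quasi-coherent. If $X$ is a variety, it vanishes for $i>\dim X$. If $X=\Spec A$, it is the sheaf associated to the module
\[
H^i\rz{A}:=H^i(\rz{A},\cO).
\]
We will use two further consequences of the same result.

\begin{itemize}
\item[(L1)] If a domain $A$ is the filtered union of subrings $A_\lambda$, then $H^i\rz{A}=\varinjlim H^i\rz{A_\lambda}$. Indeed, $\rz{A}=\varprojlim\rz{A_\lambda}$.
\item[(L2)] If $X'\to X$ is dominant and $V\in\rz{X}$, then the stalk $(R^i\rho_*\cO)_V$ is the cohomology of $\cO$ on $\{W\in\rz{X'} : W\supseteq V\}$. Indeed, the intersection of the quasi-compact open neighbourhoods of $V$ is the set of valuation rings of $F$ containing $V$.
\end{itemize}

We write $\cR_X$ for the complex $R\pi_{X*}\cO$. If $g\colon X'\to X$ is proper and birational, then
\begin{equation}\label{push}
Rg_*\cR_{X'}=\cR_X .
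\end{equation}
Hence, for varieties, if $X'$ is RZ-coherent then so is $X$. Similarly, if $X$ is a proper model of $F$, then $H^i(X,\cR_X)=H^i(F/k)$.

\section{Required tools}\label{sec:tools}

\subsection{\'Etale morphisms and alterations}

\begin{lem}\label{etale}
Let $g\colon X'\to X$ be an \'etale morphism of varieties over a field. Then $g^*\cR^i_X\simeq\cR^i_{X'}$ for all $i$.
\end{lem}

\begin{proof}
We may assume that $X=\Spec A$ and $X'=\Spec A'$. If $Y$ is a blow-up of $X$, then $Y':=Y\times_XX'$ is a blow-up of $X'$, since $g$ is flat. By flat base change, it suffices to show that the $Y'$ are cofinal. In other words, we must show that every non-zero ideal $I\subset A'$ becomes invertible on some $Y'$.

Suppose that this fails for $I$. Let $Z_Y\subset Y'$ be the non-empty closed set where $I\cO_{Y'}$ is not principal. The $Z_Y$ form a cofiltered system of non-empty spectral spaces, so there is a compatible family of points $z_Y\in Z_Y$ \cite[Tag 0A2W]{Stacks}. Their images in the schemes $Y$ define a point $V\in\rz{A}$. The ring $\bigcup_Y\cO_{Y',z_Y}$ is the localization of the \'etale $V$-algebra $V\otimes_AA'$ at a prime above $\fm_V$. Such a localization is a valuation ring \cite[Tag 0ASJ]{Stacks}. Thus one of the finitely many generators of $I$ divides the others in this ring, and hence in some $\cO_{Y',z_Y}$. This contradicts $z_Y\in Z_Y$.
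\end{proof}

An \emph{alteration} is a proper, dominant and generically finite morphism of varieties.

\begin{lem}\label{alteration}
Let $X'\to X$ be an alteration, with extension of function fields $F'/F$. Then $R^i\rho_*\cO=0$ for $i>0$, and the stalk of $\rho_*\cO$ at $V\in\rz{X}$ is the integral closure $V'$ of $V$ in $F'$.
\end{lem}

\begin{proof}
By properness, every valuation ring of $F'$ containing $V$ has a centre on $X'$. So (L2) gives $(R^i\rho_*\cO)_V=H^i\rz{V'}$. Since $V'$ is a Pr\"ufer domain, its non-zero finitely generated ideals are invertible. Hence $\rz{V'}=\Spec V'$.
\end{proof}

\subsection{The line over a valuation ring}

\begin{lem}\label{line}
Let $V$ be a valuation ring. Then $H^0\rz{V[T]}=V[T]$, and $H^i\rz{V[T]}=0$ for $i>0$.
\end{lem}

\begin{proof}
The first assertion holds because $V[T]$ is integrally closed. Let $K$ be the fraction field of $V$ and put $\mathfrak Y:=\rz{\PP^1_V}$.

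\medskip
\noindent\textbf{Step 1.} \emph{Blow-ups of $\PP^1_V$.}

Let $Y$ be a blow-up of $\PP^1_V$. It is an integral closed subscheme of some projective space over $V$, with generic fibre $\PP^1_K$. It is therefore flat over $V$, and hence of finite presentation \cite[Tag 053E]{Stacks}. Consequently, a line bundle on $Y$ has the same Euler characteristic on the generic fibre and on the closed fibre $Y_0$. In particular $Y_0$ has dimension one. By Zariski's connectedness theorem \cite[Tag 0AY8]{Stacks}, $Y_0$ is connected. So all its irreducible components $E$, which we give their reduced structure, are curves. If $m_E>0$ is the multiplicity of $E$ in $Y_0$, then for every line bundle $\mathcal L$ on $Y$ we have \cite[Tag 0AYW]{Stacks}
\begin{equation}\label{degree}
\deg(\mathcal L|_{\PP^1_K})=\sum_E m_E\deg(\mathcal L|_E).
\end{equation}

Choose two homogeneous forms with no common zero on $Y_0$ and lift them to $V$. By properness, the lifts have no common zero on $Y$. Thus $Y$ is covered by two affine open sets, and quasi-coherent sheaves on $Y$ have no cohomology in degrees $\geq2$.

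\medskip
\noindent\textbf{Step 2.} \emph{For $0\neq\varpi\in V$, the map $V\to H^0(\mathfrak Y,\cO/\varpi)$ is surjective.}

Any section comes from some $s\in H^0(Y,\cO_Y/\varpi)$. The point $T=0$ of $\PP^1_K$ extends to a section $\sigma\colon\Spec V\to Y$. After subtracting an element of $V$ from $s$, we may assume that $\sigma^*s=0$ in $V/\varpi$. Let $\cJ\subset\cO_Y$ be the ideal generated locally by $\varpi$ and a lift of $s$. Replacing $Y$ by the blow-up of $\cJ$, we may assume that $\cJ$ is invertible. We claim that $\cJ=\varpi\cO_Y$, which means that $s=0$.

Regard $\varpi$ as a global section of the line bundle $\cJ$, and let $\varpi_E$ be its restriction to a component $E$ of $Y_0$. If $\varpi_E\neq0$, then $\deg(\cJ|_E)\geq0$. If $\varpi_E=0$, then the local lifts of $s$, which differ by multiples of $\varpi$, glue to a section of $\cJ|_E$. This section generates $\cJ|_E$, so $\deg(\cJ|_E)=0$. Since $\cJ$ is trivial on the generic fibre, \eqref{degree} shows that $\deg(\cJ|_E)=0$ for every $E$. Hence each $\varpi_E$ vanishes either identically or nowhere. As $Y_0$ is connected, $\varpi$ generates $\cJ$ either at every point of $Y_0$ or at none.

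Let $y\in Y_0$ be the image of the closed point under $\sigma$. Choose a lift $\tilde s\in\cO_{Y,y}$ of $s$. We have $\sigma^*\tilde s\in\varpi V$, so we can modify the lift to get $\sigma^*\tilde s=0$. The principal ideal $\cJ_y=(\tilde s,\varpi)$ of the local ring $\cO_{Y,y}$ is generated by $\tilde s$ or by $\varpi$. If $\tilde s$ divided $\varpi$, then applying $\sigma^*$ would give $\varpi=0$. So $\varpi$ generates $\cJ$ at $y$, and therefore along $Y_0$. By properness it generates $\cJ$ everywhere.

\medskip
\noindent\textbf{Step 3.} \emph{End of the proof.}

By Step 2, the $V$-module $H^1(\mathfrak Y,\cO)$ is torsion free. It is also torsion, because $H^1(Y,\cO_Y)\otimes_VK=H^1(\PP^1_K,\cO)=0$ for every $Y$. Hence $H^1(\mathfrak Y,\cO)=0$.

Let $j\colon Y^\circ\hookrightarrow Y$ be the preimage of $\Spec V[T]$. The morphism $j$ is affine, so $H^i(Y^\circ,\cO)=H^i(Y,j_*\cO)$, and this vanishes for $i\geq2$. The map
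\[
\bigoplus_{m\geq0}\cO_Y\longrightarrow j_*\cO_{Y^\circ},\qquad (h_m)_m\longmapsto\sum_m h_mT^m,
\]
is surjective, and its kernel has no $H^2$. So $\bigoplus_m H^1(Y,\cO_Y)$ surjects onto $H^1(Y^\circ,\cO)$. Since $\rz{V[T]}=\varprojlim Y^\circ$, the lemma follows on passing to the colimit over $Y$.
\end{proof}

\subsection{Regular varieties}

\begin{prop}\label{regular}
If $X$ is a regular variety, then $\cR_X\simeq\cO_X$.
\end{prop}

\begin{proof}
Since $X$ is normal, $\cR^0_X=\cO_X$. We prove the vanishing in positive degrees.

Let $A$ be a domain and consider $\rho\colon\rz{A[T]}\to\rz{A}$. By (L2), the stalk of $R^i\rho_*\cO$ at $V$ is $H^i\rz{V[T]}$. Lemma \ref{line} therefore gives $R\rho_*\cO=\bigoplus_{m\geq0}\cO\cdot T^m$. Cohomology on a spectral space commutes with direct sums, so
\[
H^i\rz{A[T]}=H^i\rz{A}\otimes_AA[T].
\]
By induction, the proposition holds for $\Aff^n_{\mathbb F_p}$. By Lemma \ref{etale}, it holds for every smooth variety over $\mathbb F_p$.

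Now let $X=\Spec A$ be a regular affine variety over $k$. By (L1), it suffices to show that each finite subset of $A$ lies in a smooth $\mathbb F_p$-subalgebra. Choose a finitely generated subfield $k_1\subset k$ and a finitely generated $k_1$-subalgebra $A_1\subset A$ which contains the given subset and satisfies $A_1\otimes_{k_1}k=A$. Since $A$ is faithfully flat over $A_1$, the ring $A_1$ is regular. Write $A_1=S^{-1}C$, where $C\subset A_1$ is a finitely generated $\mathbb F_p$-algebra containing the given subset. The non-regular locus of $\Spec C$ is closed and does not meet $\Spec A_1$, so its ideal contains some $c\in S$. Then $C[1/c]$ is regular, and hence smooth over $\mathbb F_p$.
\end{proof}

\begin{cor}\label{resolvable}
A variety which has a resolution is RZ-coherent. If $Z$ is a regular proper model of $F$, then $H^i(F/k)=H^i(Z,\cO_Z)$.
\end{cor}

\begin{proof}
This follows from Proposition \ref{regular} and \eqref{push}.
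\end{proof}

\subsection{From global to local finiteness}

The next lemma is a quasi-coherent form of the argument in \cite{Del}.

\begin{lem}\label{global}
Let $g\colon X\to S$ be a proper morphism of varieties and let $\Sigma\subset X$ be a finite set of closed points. Let $\cK$ be a bounded complex of $\cO_X$-modules whose cohomology sheaves $\cH^b$ are quasi-coherent on $X$ and coherent on $X\smallsetminus\Sigma$. If all the sheaves $R^ng_*\cK$ are coherent, then all the $\cH^b$ are coherent.
\end{lem}

\begin{proof}
By \cite[Exercise II.5.15]{Har}, there is a coherent subsheaf $\cG^b\subset\cH^b$ which equals $\cH^b$ on $X\smallsetminus\Sigma$. We obtain an exact sequence
\[
0\to\cG^b\to\cH^b\to\cT^b\to0
\]
in which $\cT^b$ is supported on $\Sigma$. The sheaf $\cT^b$ is a finite direct sum of skyscraper sheaves, so it is flasque. Hence, for $a\geq1$, the sheaf $R^ag_*\cH^b$ is a quotient of $R^ag_*\cG^b$, and is therefore coherent.

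Consider the spectral sequence of quasi-coherent sheaves
\[
E_2^{a,b}=R^ag_*\cH^b\Longrightarrow R^{a+b}g_*\cK .
\]
No differential enters the column $a=0$. Thus $E_\infty^{0,b}$ is a subsheaf of $E_2^{0,b}$, and the quotient is a finite extension of subquotients of terms $E_2^{a,b'}$ with $a\geq2$. We have just seen that these terms are coherent. The sheaf $E_\infty^{0,b}$ is coherent as well, being a quotient of $R^bg_*\cK$. So $E_2^{0,b}=g_*\cH^b$ is coherent.

The exact sequence $g_*\cH^b\to g_*\cT^b\to R^1g_*\cG^b$ now shows that $g_*\cT^b$ is coherent. Its support is a finite set of closed points, so
\[
\bigoplus_{x\in\Sigma}\cT^b_x=H^0(S,g_*\cT^b)
\]
is finite dimensional over $k$. Hence $\cT^b$ is coherent, and so is $\cH^b$.
\end{proof}

\section{Generic coherence}\label{sec:generic}

We use the following two results. By de Jong \cite[Theorem 4.1]{dJ}, every variety has an alteration whose source is regular. By Cossart and Piltant \cite[Theorem 1.1]{CP19}, every reduced, separated, quasi-excellent Noetherian scheme of dimension at most three receives a proper birational morphism from a regular scheme.

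\subsection{Proof of Theorem \ref{generic} (1)}

We may assume that $X=\Spec A$. The normalization of $A$ is finite over $A$ and has the same Riemann--Zariski space, so we may also assume that $A$ is normal. Then $H^0\rz{A}=A$.

Let $X'\to X$ be an alteration with $X'$ regular, let $F'/F$ be the extension of function fields, and put $\cQ:=\rho_*\cO/\cO$. By Lemma \ref{alteration} and Proposition \ref{regular}, we have an exact sequence
\[
H^0(\rz{A},\cQ)\longrightarrow H^1\rz{A}\longrightarrow H^1(X',\cO_{X'}).
\]
The last term is a finite $A$-module, so it remains to show that the first term is finite.

The stalk of $\cQ$ at $V$ is $V'/V$, which injects into $F'/F$ because $V'\cap F=V$. So $\cQ$ is a subsheaf of the constant sheaf $F'/F$ on the irreducible space $\rz{A}$. A global section of $\cQ$ is thus an element of $F'/F$ which lies in $V'/V$ for every $V$.

Let $A'$ be the integral closure of $A$ in $F'$. The finite $A$-module $A'/A$ is contained in a finite free $A$-submodule $N$ of $F'/F$. If $\fp\subset A$ is a prime of height one and $V=A_\fp$, then $V'/V=(A'/A)_\fp\subset N_\fp$. Since $A$ is normal, we get
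\[
H^0(\rz{A},\cQ)\subset\bigcap_{\fp}N_\fp=N .
\]
Hence $H^0(\rz{A},\cQ)$ is a finite $A$-module. \qed

\subsection{Proof of Theorem \ref{generic} (2)}

Let $x\in X$ be a point with $\dim\cO_{X,x}\leq3$. By Cossart--Piltant, there is a proper birational morphism $Y_x\to\Spec\cO_{X,x}$ with $Y_x$ regular. It spreads out to a proper birational morphism of varieties $Y\to U$, where $U$ is an open neighbourhood of $x$. The non-regular locus of $Y$ is closed, so its image in $U$ is closed. This image does not contain $x$. After shrinking $U$, we may therefore assume that $Y$ is regular. By Corollary \ref{resolvable}, $U$ is RZ-coherent.

Let $\Sigma$ be the complement of the union of these open sets. Coherence is a local property, so $X\smallsetminus\Sigma$ is RZ-coherent. By construction, $\Sigma$ contains no point of codimension at most three. \qed

\section{When the variety is a fourfold}\label{sec:fourfolds}

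If $X$ is a fourfold, the set $\Sigma$ of Theorem \ref{generic} is a finite set of closed points. So Lemma \ref{global} applies to the complex $\cR_X$ and to any proper morphism with source $X$.

\subsection{Initial reductions}

The following lemma holds in every dimension.

\begin{lem}\label{summand}
Let $k\subset F\subset F'$ be finitely generated extensions. Let $W_0$ be a valuation ring of $F'$ which contains $F$, and whose residue field $F''$ is finite over $F$ of degree $n$ prime to $p$. Then $H^i(F/k)$ is a direct summand of $H^i(F'/k)$. In particular, if $F$ satisfies $(\mathbf{R})$, then all the $H^i(F/k)$ are finite dimensional.
\end{lem}

\begin{proof}
Write $h\mapsto\bar h$ for the reduction map $W_0\to F''$. Define
\[
\iota\colon\rz{F''/k}\to\rz{F'/k},\qquad \iota(W''):=\{h\in W_0:\bar h\in W''\}.
\]
For $h\in F'$, the preimage of $\{W: h\in W\}$ is $\{W'':\bar h\in W''\}$ if $h\in W_0$, and is empty otherwise. So $\iota$ is continuous, and reduction makes it a morphism of ringed spaces. Its composite with $\rz{F'/k}\to\rz{F/k}$ is the restriction map $\rho\colon\rz{F''/k}\to\rz{F/k}$. Thus $\rho^*$ factors as
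\[
H^i(F/k)\longrightarrow H^i(F'/k)\longrightarrow H^i(F''/k).
\]

We apply Lemma \ref{alteration} to the normalization in $F''$ of a proper model of $F$. It gives $H^i(F''/k)=H^i(\rz{F/k},\rho_*\cO)$. It also shows that the trace of $F''/F$ maps $\rho_*\cO$ to $\cO$, because valuation rings are integrally closed. The map $\frac1n\mathrm{Tr}$ then induces a left inverse of $\rho^*$, which proves the first assertion. The second follows from Corollary \ref{resolvable}.
\end{proof}

\subsection{Theorem \ref{fourfolds} and consequences}

\begin{proof}[Proof of Theorem \ref{fourfolds}]
(1) Let $g\colon X\to S$ be birational, with $S$ RZ-coherent. Regular varieties are RZ-coherent by Proposition \ref{regular}. The assertion is local on $X$, so we may assume that $X$ and $S$ are affine. Then $X$ is open in a variety which is projective and birational over $S$, so we may instead assume that $g$ is proper. By \eqref{push}, the complex $Rg_*\cR_X=\cR_S$ has coherent cohomology. Lemma \ref{global} shows that $X$ is RZ-coherent.

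(2) In the same way, we may assume that $X$ is projective over $k$. The spaces $H^n(X,\cR_X)=H^n(F/k)$ are finite dimensional, and we apply Lemma \ref{global} to $X\to\Spec k$.

(3) This follows from (2) and Lemma \ref{summand}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
We verify $(\mathbf{R})$ for the function field $F$ in each case. Note that a regular local ring is dominated by a valuation ring of its fraction field with the same residue field. One takes the composite valuation attached to a regular system of parameters.

If the fourfold is stably birational to a regular proper variety $Z$, then some $F'=F(T_1,\dots,T_m)$ has a regular proper model of the form $Z\times\PP^n$. We use the local ring of $\Aff^m_F$ at the origin.

If the fourfold is retract rational, there are a model $U$ of $F$, an open set $U'\subset\Aff^n$ and morphisms $U\to U'\to U$ whose composite is the identity. We take $F'=k(U')$. The local ring of $U'$ at the image of the generic point of $U$ is regular, contains $F$, and has residue field $F$.

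Finally, let $F=k(\PP^4)^G$ and let $P\subset G$ be a Sylow $p$-subgroup. The kernel of $\mathrm{SL}_5(k)\to\mathrm{PGL}_5(k)$ has order prime to $p$, so $P$ lifts to $\mathrm{SL}_5(k)$. It is then unitriangular in a suitable basis. Hence there are affine coordinates on $\PP^4$ such that each element of $P$ sends $x_j$ to $x_j$ plus a polynomial in $x_1,\dots,x_{j-1}$. Miyata's lemma \cite{Miy} states that if a group $P$ acts on a polynomial ring $L[x]$ over a field and preserves $L$, then $L(x)^P=L^P(h)$ for some $h$. Applying it four times, we see that $F':=k(\PP^4)^P$ is rational. Since $[F':F]=[G:P]$ is prime to $p$, the trivial valuation of $F'$ satisfies $(\mathbf{R})$.
\end{proof}

\begin{cor}
Let $X$ be a proper fourfold whose function field satisfies $(\mathbf{R})$, and let $\mathcal E$ be a vector bundle on $X$. Then $\varinjlim_YH^i(Y,f^*\mathcal E)$ is finite dimensional for all $i$, where $f\colon Y\to X$ runs through the blow-ups of $X$.
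\end{cor}

\begin{proof}
By the projection formula, this space is $H^i(X,\cR_X\otimes\mathcal E)$.
\end{proof}

\subsection{Valuations with a coherent neighbourhood}

For the rest of this section, $F/k$ is an arbitrary finitely generated extension of transcendence degree four.

\begin{defi}
The set $B\subset\rz{F/k}$ is the complement of the union of the open sets $\rz{U}$, where $U$ runs through the RZ-coherent models of $F$.
\end{defi}

\begin{lem}\label{patching}
A model $X$ of $F$ is RZ-coherent if and only if $\rz{X}\cap B=\emptyset$.
\end{lem}

\begin{proof}
The condition is necessary by definition. Suppose that it holds. Since $\rz{X}$ is quasi-compact, there are RZ-coherent affine models $U_1,\dots,U_m$ with $\rz{X}\subset\bigcup_j\rz{U_j}$. Let $\overline U_j$ be a projective closure of $U_j$, and let $Y$ be the reduced closure of the diagonal image of $\Spec F$ in $X\times\overline U_1\times\dots\times\overline U_m$. Then $Y\to X$ is proper and birational.

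Let $Y_j\subset Y$ be the preimage of $U_j$. Every point of $Y$ is the centre of a member of $\rz{X}$, so the $Y_j$ cover $Y$. Each morphism $Y_j\to U_j$ is birational, so $Y_j$ is RZ-coherent by Theorem \ref{fourfolds}~(1). Hence $Y$ is RZ-coherent, and by \eqref{push} so is $X$.
\end{proof}

\begin{lem}\label{inertial}
If $W\in\rz{F/k}$ is inertially generated, then $W\notin B$.
\end{lem}

\begin{proof}
Let $T$ be a transcendence basis such that $W$ is a localization of an \'etale algebra over $V:=W\cap k(T)$. The ring $V$ is the filtered union of its finitely generated normal $k$-subalgebras with fraction field $k(T)$. So there are such a subalgebra $A$ and an \'etale $A$-algebra $A'$ such that $W$ is a localization of $A'\otimes_AV$.

The ring $A'$ is a product of normal domains, and we replace it by the factor through which $A'\to W$ factors. Then $A'\otimes_Ak(T)$ is a field which has $F$ as a localization, so it equals $F$. Thus $\Spec A'$ is a model of $F$, and $W\in\rz{A'}$. The fourfold $\Spec A$ is birational to $\PP^4$, so it is RZ-coherent by Theorem \ref{fourfolds}~(3). By Lemma \ref{etale}, $\Spec A'$ is RZ-coherent.
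\end{proof}

\begin{lem}\label{composite}
Let $W\in\rz{F/k}$. Suppose that $W$ is contained in a valuation ring $W_1\neq F$ of $F$ whose residue field is not algebraic over $k$. Then $W$ has a regular centre on some model of $F$.
\end{lem}

\begin{proof}
We follow \cite{NS}. Choose $t\in W_1$ whose residue is transcendental over $k$, so that $k(t)\subset W_1$. By Cossart--Piltant, the extension $F/k(t)$ has a regular proper model. Let $R$ be its local ring at the centre of $W_1$, let $x_1,\dots,x_r$ be a regular system of parameters of $R$, and let $\kappa$ be its residue field. Write $R$ as a localization of a $k$-algebra $k[u_1,\dots,u_n]$.

Since $W_1\neq F$, the field $\kappa$ has transcendence degree at most three over $k$. So it has a regular proper model, again by Cossart--Piltant. Hence there is a regular finitely generated $k$-algebra $D\subset\kappa\cap(W/\fm_{W_1})$ with fraction field $\kappa$. Lift a set of generators of $D$ to a tuple $y$ in $R$. Write the residue of $u_l$ as $b_l(\bar y)/c_l(\bar y)$, with polynomials $b_l,c_l$ over $k$, and put
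\[
z_l:=c_l(y)u_l-b_l(y)\in\fm_R,\qquad A:=k[x,y,z],\qquad \fp:=A\cap\fm_R .
\]
Then $A/\fp=D$. Moreover $A_\fp$ contains every $u_l$ and is dominated by $R$, so $A_\fp=R$.

Choose $a\in A\smallsetminus\fp$ with $a\fp\subset(x_1,\dots,x_r)A$. Put
\[
A':=A[x_1/a,\dots,x_r/a]\subset R,\qquad \fp':=(x_1/a,\dots,x_r/a)A'.
\]
The entries of $y$ lie in $W$, and the other generators of $A'$ lie in $\fm_{W_1}\subset\fm_W$. So $A'\subset W$, and the centre $\fq$ of $W$ on $\Spec A'$ contains $\fp'$.

Since $\fp\subset\fp'$, the ring $A'/\fp'$ is a quotient of $D$. It also maps onto $D\subset\kappa$ compatibly with this presentation. Hence $A'/\fp'=D$ and $\fp'=A'\cap\fm_R$. It follows that $A'_{\fp'}=R$, so $\fp'$ has height $r$. The maximal ideal of $A'_\fq$ is generated by $r+\dim D_\fq$ elements, while $\dim A'_\fq\geq r+\dim D_\fq$. So $A'_\fq$ is regular.
\end{proof}

\subsection{Completing the proof of Theorem \ref{valuative}}

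The set $B$ is closed by definition. On a model $X$, the centres of its members lie in the finite set $\Sigma$ of Theorem \ref{generic}. Together with Lemma \ref{patching}, this proves (1).

A regular point of a model has a regular open neighbourhood, which is RZ-coherent by Proposition \ref{regular}. Together with Lemma \ref{inertial}, this proves (2).

Let $W\in B$. By (2) we have $W\neq F$. If the residue field of $W$ were not algebraic over $k$, we could apply Lemma \ref{composite} with $W_1=W$. If $W$ had rank at least two, we could apply it with any $W_1$ such that $W\subsetneq W_1\subsetneq F$, because the residue field of $W_1$ then carries a non-trivial valuation which is trivial on $k$. Both cases contradict (2). This proves (3). \qed

\medskip

Local uniformization of $W$ would let us enlarge any finitely generated subalgebra of $W$ to one whose higher Riemann--Zariski cohomology vanishes. Outside $B$ we obtain the following substitute.

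\begin{cor}
Let $W\in\rz{F/k}\smallsetminus B$, for instance an inertially generated valuation ring. Let $A\subset W$ be a finitely generated $k$-algebra with fraction field $F$. There is a finitely generated $k$-algebra $A'$ with $A\subset A'\subset W$ such that the map $H^i\rz{A}\to H^i\rz{A'}$ is zero for all $i>0$.
\end{cor}

\begin{proof}
Choose an RZ-coherent affine model $\Spec A_0$ with $A_0\subset W$, and let $A_1$ be the algebra generated by $A$ and $A_0$. By Theorem \ref{fourfolds}~(1), the $A_1$-module $\bigoplus_{i>0}H^i\rz{A_1}$ is finitely generated. Since $\rz{W}=\Spec W$, we have $H^i\rz{W}=0$ for $i>0$. By (L1), the finitely many generators vanish over some finitely generated $A'$ with $A_1\subset A'\subset W$.
\end{proof}

\begin{rem}
The dimension enters only through the theorem of Cossart and Piltant. The local ring of an $n$-dimensional variety at a non-closed point is a local ring of an $(n-1)$-dimensional variety over a field $k(t)$. So if varieties of dimension less than $n$ over all fields of characteristic $p$ have resolutions, then the proofs of Theorems \ref{fourfolds} and \ref{valuative} apply in dimension $n$.
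\end{rem}

\section{Isolated singularities}\label{sec:isolated}

When the singularities are isolated, Proposition \ref{regular} alone confines the problem to a finite set. No bound on the dimension is then needed.

\begin{thm}
Let $X$ be a normal variety which is regular outside a finite set of closed points.
\begin{enumerate}
\item Let $g\colon X\to S$ be a proper birational morphism to a regular variety. Then $X$ is RZ-coherent, and $g_*\cR^i_X\simeq R^{i+1}g_*\cO_X$ for all $i\geq1$.
\item If $X$ is proper and its function field satisfies $(\mathbf{R})$, then $X$ is RZ-coherent.
\item If $X$ is proper and retract rational, then $H^0(X,\cR^i_X)\simeq H^{i+1}(X,\cO_X)$ for all $i\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
By normality, $\cR^0_X=\cO_X$. By Proposition \ref{regular}, the sheaves $\cR^i_X$ with $i\geq1$ have finite support. In cases (2) and (3), let $g$ be the structure morphism to $S=\Spec k$.

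In case (1) we have $Rg_*\cR_X=\cO_S$. In case (2) the complex $Rg_*\cR_X$ has finite dimensional cohomology by Lemma \ref{summand}. In both cases, Lemma \ref{global} shows that $X$ is RZ-coherent.

In case (3), the argument in the proof of Corollary \ref{examples} allows us to apply Lemma \ref{summand} with $F'=k(\PP^n)$. So $H^i(X,\cR_X)$ is a summand of $H^i(\PP^n,\cO)$, which is zero for $i\geq1$. Thus $R^ig_*\cR_X=0$ for $i\geq1$ in cases (1) and (3). Let $\mathcal C$ be the cone of $\cO_X\to\cR_X$. Its cohomology sheaves have finite support, so $R^ig_*\mathcal C=g_*\cR^i_X$ for $i\geq1$. The two isomorphisms now follow from the exact sequence
\[
R^ig_*\cR_X\longrightarrow R^ig_*\mathcal C\longrightarrow R^{i+1}g_*\cO_X\longrightarrow R^{i+1}g_*\cR_X . \qedhere
\]
\end{proof}

\end{document}
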